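\documentclass[10pt,twocolumn,aps,pra,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Cl}{\mathrm{Cliff}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Two-Sided Locally Randomized Classical Shadows beyond the Clifford Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fixed unitary placed between two random layers of single-site
Clifford gates can lower the cost of estimating Pauli strings that fill
a block of $k$ sites. For qubits, Nie \emph{et al.} showed that the best
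Clifford choice has squared shadow norm asymptotic to
$(4/3)\cdot1.8^k$. They proved that no unitary does better for $k\leq7$
and conjectured the same for all $k$. We prove that every middle unitary,
at every $k$, has squared shadow norm greater than $1.7^k$. This raises
the known lower bound on the exponential base from $3/2$ and confines
the optimal base to $[1.7,1.8]$. The proof applies the maximum principle
to an operator-size enumerator and its MacWilliams transform. We then
find the optimal Clifford base in every prime dimension $d$, namely
$d-1/(d^2+d-1)$, and give an explicit non-Clifford circuit with a
strictly smaller base for every odd prime. Clifford optimality therefore
fails in every prime dimension except possibly $d=2$, where the
conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Many-body experiments often require a large family of correlation
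functions from a limited number of shots. Classical shadows meet this
need by measuring in random bases and reusing each record for all
observables~\cite{Huang2020}. The number of shots is governed by the
squared shadow norm. For locally scrambled ensembles, this norm is
determined by how the measurement circuit changes operator
size~\cite{Hu2023,Bu2024,Ippoliti2023}.

In the two-sided architecture, a fixed middle unitary acts between two
independent layers of random single-site Clifford gates. For a Pauli
string on all $k$ qubits, the identity gives squared shadow norm $3^k$,
while the contractive unitary of Wu \emph{et al.}~\cite{Wu2026} gives
about $2\cdot(9/5)^k$. Nie, Zhang, Wu, and Chen~\cite{Nie2026}
determined the exact minimum over Clifford middle unitaries, which is
asymptotic to $(4/3)\cdot(9/5)^k$. With a separate certificate for each
size, they extended it to all unitaries for $k\leq7$, and they
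conjectured that it extends for every $k$.

Much less is known about non-Clifford unitaries on larger blocks. The
Clifford proof counts points in symplectic subspaces, and these
subspaces are lost once a Pauli string evolves into a superposition.
The best general bound we know is $3^k/(2^{k-1}+1)$, which follows from
the maximal full-body correlation of a
state~\cite{Tran2016,Eltschka2020}. Its base $3/2$ is attained by
GHZ-basis measurements, which lie outside the
architecture~\cite{Ippoliti2024,ChenGongYe2024}. This leaves two
questions. How much could a non-Clifford middle unitary gain, and does
it ever gain?

Our first result limits the gain. For every $k$ and every middle unitary
on qubits, the squared shadow norm satisfies
\begin{equation}
 C_k>1.7^k .
 \label{eq:intro}
\end{equation}
This removes two thirds of the interval between the bases $3/2$ and
$9/5$, and shows that the architecture cannot match GHZ-basis
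measurements. We use the two-copy positivity constraints of
Ref.~\cite{Nie2026}, which belong to the theory of quantum weight
enumerators~\cite{ShorLaflamme1997,Rains1999}. The new step is to impose
them on the two boundary pieces of one complex curve, so that the
maximum principle treats all $k$ at once. Complex analysis has been used
in a similar spirit to bound linear programs in population
recovery~\cite{PSW2017}.

Our second result shows that a gain occurs in every odd prime dimension.
We determine the optimal Clifford base for qudits and beat it with a
controlled partial-swap circuit. The qudit analogue of the conjecture
thus fails by a factor exponential in $k$. Non-Clifford gates were known
to remove a dimension-dependent prefactor from global qudit Clifford
shadows~\cite{Mao2024}; here they change the base. For qubits our
construction only ties the base $9/5$, and we do not settle the qubit
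conjecture.

Section~\ref{sec:protocol} fixes the notation and states the results.
Section~\ref{sec:bound} proves the bounds.
Section~\ref{sec:construction} constructs the circuits, and
Sec.~\ref{sec:discussion} describes what remains open. The appendices
contain the statistical arguments and a calculus lemma.

\section{Measurement protocol and main results}
\label{sec:protocol}

\subsection{Physical setting and notation}

The block consists of $k$ sites of prime dimension $d$. Put
$\omega=e^{2\pi i/d}$, $X|a\rangle=|a+1\rangle$, and
$Z|a\rangle=\omega^a|a\rangle$. Let $\mathcal P_k$ be the set of
$d^{2k}$ Pauli strings modulo phases, with Hermitian representatives
when $d=2$. The size $|P|$ is the number of nonidentity factors of $P$,
and $\mathcal F_k$ is the set of strings of size $k$. With
$\tau=d^{-k}\Tr$, the strings are orthonormal for the norm
$\|A\|_\tau^2=\tau(A^\dagger A)$.

Each shot applies $W=R_2UR_1$ to the state $\rho$ and records a
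computational-basis outcome $\mathbf z$. Here $U$ is the middle unitary,
and $R_1,R_2$ are products of independent uniform single-site Clifford
gates. For $O\in\mathcal F_k$, the Pauli weight and the canonical
estimator are
\begin{equation}
\begin{aligned}
 w_k&=d^{-k}\,\E_W\sum_{\mathbf z}
      |\langle\mathbf z|WOW^\dagger|\mathbf z\rangle|^2,\\
 o&=\langle\mathbf z|WOW^\dagger|\mathbf z\rangle/w_k .
\end{aligned}
\label{eq:weight}
\end{equation}
We extend the score of Ref.~\cite{Nie2026} to pairs of unitaries,
\begin{equation}
 S_k(U,V)=\sum_{\substack{P\in\mathcal F_k\\Q\in\mathcal P_k}}
 (d+1)^{k-|Q|}\,|\tau(Q^\dagger UPV^\dagger)|^2,
 \label{eq:score}
\end{equation}
and write $S_k(U)=S_k(U,U)$. The following identity is
known~\cite{Bu2024,Ippoliti2023}; its qudit form is derived in the
Supplemental Material of Ref.~\cite{Wu2026} and recalled in
Appendix~\ref{app:estimator}.

\begin{proposition}[Statistical objective]
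\label{prop:moment}
For every middle unitary and every state, $o$ is unbiased for
$\Tr(\rho O)$, and the squared shadow norm is
\begin{equation}
 C_k(U)=\E_\rho|o|^2=\frac1{w_k}
       =\frac{[(d+1)(d^2-1)]^k}{S_k(U)} .
 \label{eq:norm}
\end{equation}
\end{proposition}

For qubits, $C_k=9^k/S_k$. The main theorem of Ref.~\cite{Nie2026}
states that the largest Clifford score is
\begin{equation}
 s_k=\begin{cases}
 (3\cdot5^k+3^k-6)/4,&k\ \text{odd},\\
 (3\cdot5^k-3^k+2)/4,&k\ \text{even}.
 \end{cases}
 \label{eq:sk}
\end{equation}

\subsection{Main results}

\begin{theorem}[Bound over the full unitary group]
\label{thm:main}
Let $d=2$. For every $k\geq1$ and every $U\in\mathrm U(2^k)$,
\begin{equation}
 S_k(U)<5.293^k,\qquad C_k(U)>1.7^k .
\end{equation}
The same bounds hold for a random middle unitary that is independent of
the local layers.
\end{theorem}

Neither adaptivity nor nonlinear post-processing avoids this cost.

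\begin{corollary}[Number of shots]
\label{cor:shots}
Let $d=2$, $O\in\mathcal F_k$, and $0<\varepsilon\leq1/2$. Suppose the
middle unitary of each shot is chosen from the earlier records, before
the local layers of that shot are drawn. If $L$ shots suffice to
estimate $\Tr(\rho O)$ with error less than $\varepsilon$ and
probability at least $2/3$ for every $\rho$, then
$L\geq1.7^k/(18\varepsilon^2)$.
\end{corollary}

For general prime $d$, set
\begin{equation}
 \sigma=d^2+d-1,\qquad \delta=\frac{16(d-2)}{27\sigma^2}.
\end{equation}

\begin{theorem}[Clifford base in prime dimension]
\label{thm:clifford}
For every prime $d$ and every $k\geq1$,
\begin{equation}
 d(d-1)\,\sigma^{k-1}\leq\max_{U\in\Cl(k)}S_k(U)\leq\sigma^k .
\end{equation}
The optimal Clifford base is therefore
$(d+1)(d^2-1)/\sigma=d-1/\sigma$.
\end{theorem}

\begin{theorem}[Exponential non-Clifford advantage]
\label{thm:advantage}
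For every odd prime $d$ and every $k\geq1$, there is an explicit circuit
$U_{\rm ps}$ of $O(k)$ gates, each acting on at most three sites, with
\begin{equation}
 S_k(U_{\rm ps})\geq
 2(d-1)\,\sigma^{k-1}(1+\delta)^{\lfloor(k-1)/2\rfloor}.
 \label{eq:advantage}
\end{equation}
Hence $C_k(U_{\rm ps})/\min_{U\in\Cl(k)}C_k(U)$ tends to zero
exponentially in $k$.
\end{theorem}

\begin{corollary}[Optimal base over all unitaries]
\label{cor:base}
The limit
$b_d=\lim_{k\to\infty}[\min_{U\in\mathrm U(d^k)}C_k(U)]^{1/k}$ exists.
It satisfies $1.7<b_2\leq1.8$ and, for every odd prime $d$,
\begin{equation}
 b_d\leq\frac{d-1/\sigma}{\sqrt{1+\delta}}<d-\frac1\sigma .
\end{equation}
\end{corollary}

\section{Proof of the optimality bounds}
\label{sec:bound}

The proof of Theorem~\ref{thm:main} expresses the score as one value of
a polynomial in two variables. This polynomial has two expansions with
nonnegative weights, and each expansion bounds it on a half-plane. We
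then restrict it to a half-disk on whose boundary both bounds are small.
Until Sec.~\ref{sec:counting} we take $d=2$.

\subsection{The size enumerator and its transform}

Let $R(Q,P)=\tau(QUPU^\dagger)$, which is a real orthogonal matrix, and
define
\begin{multline}
 \mathcal Z(x,y)=\sum_{P,Q\in\mathcal P_k}R(Q,P)^2\,
 x^{|P|}(2-x)^{k-|P|}\\ \times(2y-1)^{k-|Q|}.
 \label{eq:enumerator}
\end{multline}
At $x=2$ only full-support inputs survive, so
\begin{equation}
 \mathcal Z(2,2)=2^kS_k(U).
 \label{eq:value}
\end{equation}

\begin{lemma}[Half-plane bounds]
\label{lem:halfplane}
For complex $x$ and $y$,
\begin{align}
 |\mathcal Z(x,y)|&\leq|x|^k(3+|2y-1|)^k&&\text{if }\re x\geq1,
 \label{eq:first}\\
 |\mathcal Z(x,y)|&\leq|y|^k(3+|2x-1|)^k&&\text{if }\re y\geq1.
 \label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
If $\re x\geq1$, then $|2-x|\leq|x|$. Take absolute values in
Eq.~\eqref{eq:enumerator} and use $\sum_PR(Q,P)^2=1$. The remaining sum
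over $Q$ equals $(3+|2y-1|)^k$, which proves Eq.~\eqref{eq:first}.

For the second bound, write
\[
 R(Q,P)^2=4^{-k}\Tr\!\left[(Q\otimes Q)U^{\otimes2}
                  (P\otimes P)U^{\dagger\otimes2}\right].
\]
On two copies of one qubit, $X\otimes X+Y\otimes Y+Z\otimes Z=2F-I$,
where $F$ is the swap. The sums over $P$ and $Q$ in
Eq.~\eqref{eq:enumerator} therefore give the $k$th tensor powers of
\[
 2(1-x)I+2xF\qquad\text{and}\qquad 2(y-1)I+2F .
\]
On the symmetric and antisymmetric subspaces, the first operator has
eigenvalues $2$ and $2(1-2x)$. The second has eigenvalues $2y$ and
$2(y-2)$.

Let $\Pi_i$ project onto the two-copy states with exactly $i$
antisymmetric sites, and put
$B_{ij}=\Tr[\Pi_jU^{\otimes2}\Pi_iU^{\dagger\otimes2}]$. Then
\begin{equation}
 \mathcal Z(x,y)=\sum_{i,j=0}^kB_{ij}(1-2x)^i\,y^{k-j}(y-2)^j .
 \label{eq:macwilliams}
\end{equation}
Each $B_{ij}$ is the trace of a product of two projectors, so it is
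nonnegative. Moreover $\sum_jB_{ij}=\Tr\Pi_i=\binom ki3^{k-i}$. If
$\re y\geq1$, then $|y-2|\leq|y|$, and taking absolute values in
Eq.~\eqref{eq:macwilliams} gives Eq.~\eqref{eq:second}.
\end{proof}

At the point $(2,2)$, each bound gives only $S_k\leq6^k$. They are more
efficient on the lines $\re x=1$ and $\re y=1$, where
$|2-x|=|x|$ and $|y-2|=|y|$, respectively.

\subsection{Restriction to a half-disk}

Set $r=1+\sqrt2$ and
\begin{equation}
 D=\{u:|u|\leq r,\ \re u\geq0\},\qquad v(u)=r\,\frac{r-u}{r+u}.
\end{equation}
We have $\re v=r(r^2-|u|^2)/|r+u|^2$. Also $|v|\leq r$ for
$\re u\geq0$, with equality when $\re u=0$. Thus $v$ maps $D$ to itself
and exchanges its circular arc with its diameter. The choice of $r$
gives $v(1)=1$. The function
\begin{equation}
 f(u)=\frac{\mathcal Z\bigl(1+u,\,1+v(u)\bigr)}
           {(1+u)^k\,(1+v(u))^k}
\end{equation}
is holomorphic in a neighborhood of $D$, and by Eq.~\eqref{eq:value}
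\begin{equation}
 f(1)=2^{-k}S_k(U).
 \label{eq:f1}
\end{equation}

For $t\geq0$, define
\begin{equation}
 h(t)=\ln\frac{3+\sqrt{1+4r^2+4t}}{\sqrt{1+r^2+2t}} .
 \label{eq:h}
\end{equation}
If $u$ lies on the arc, then $e^{h(\re u)}=(3+|1+2u|)/|1+u|$. Apply
Eq.~\eqref{eq:second} on the arc, where $\re v=0$, and
Eq.~\eqref{eq:first} on the diameter, where $\re u=0$. This gives
\begin{equation}
 |f(u)|\leq\begin{cases}
 e^{kh(\re u)}&\text{on the arc},\\
 e^{kh(\re v(u))}&\text{on the diameter}.
 \end{cases}
 \label{eq:boundary}
\end{equation}

\subsection{A cubic majorant and the maximum principle}

\begin{lemma}[Cubic majorant]
\label{lem:cubic}
For every $t_*>0$ there are real $\alpha,\beta$ such that
$h(t)\leq h(0)+\alpha t+\beta t^3$ for all $t\geq0$, with equality at
$t=t_*$.
\end{lemma}

Appendix~\ref{app:cubic} proves the lemma. We apply it with
$t_*=\frac12\sqrt{1+3r^2}$ and set
\begin{equation}
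 p(u)=\left(\alpha+\tfrac34\beta r^2\right)u+\tfrac14\beta u^3 .
\end{equation}
Because $p$ is odd with real coefficients, $\re p=0$ on the diameter. On
the arc, with $t=\re u$, we have $\re u^3=4t^3-3r^2t$, so
$\re p(u)=\alpha t+\beta t^3$. Equation~\eqref{eq:boundary} and
Lemma~\ref{lem:cubic} now give
\begin{equation}
 \left|f(u)\,e^{-k[p(u)+p(v(u))]}\right|\leq e^{kh(0)}
\end{equation}
on the whole boundary of $D$. By the maximum principle, the inequality
also holds at $u=1$. There
\[
 p(1)=\alpha+\beta t_*^2=\frac{h(t_*)-h(0)}{t_*}.
\]
With $\theta=2/t_*$, Eq.~\eqref{eq:f1} yields
\begin{equation}
 S_k(U)\leq\gamma^k,\qquad
 \gamma=2\,e^{(1-\theta)h(0)+\theta h(t_*)} .
 \label{eq:gamma}
\end{equation}

Substituting $r^2=3+2\sqrt2$ and $t_*=2.14972\ldots$ into
Eq.~\eqref{eq:h} gives
\[
 e^{h(0)}<3.0351,\quad e^{h(t_*)}<2.6192,\quad 0.9303<\theta<1 .
\]
Hence
\[
 \gamma<2\cdot3.0351^{0.0697}\cdot2.6192^{0.9303}<5.293<9/1.7 .
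\]
For a random middle unitary the Pauli weight is averaged, so the same
bound applies. This proves Theorem~\ref{thm:main}.

\subsection{Support counting in prime dimension}
\label{sec:counting}

The upper bound in Theorem~\ref{thm:clifford} carries the
information-set argument of Ref.~\cite{Nie2026} over to $\mathbb F_d$. A
Clifford unitary acts on Pauli labels in $\mathbb F_d^{2k}$ by a
symplectic map $M$. For a set $T$ of sites, let $n_T$ count the
full-support labels $p$ with $\supp(Mp)\subseteq T$. Expanding
$(d+1)^{k-|Mp|}$ binomially gives
\begin{equation}
 S_k(U)=\sum_Td^{\,k-|T|}\,n_T .
 \label{eq:supports}
\end{equation}

Put $\ell=|T|$. The labels with $\supp(Mp)\subseteq T$ form a
nondegenerate subspace of dimension $2\ell$. Let the rows of $H$ be a
basis of it, and let $J$ be the block-diagonal matrix of the symplectic
form. The minor summation formula~\cite{IshikawaWakayama1995}, a
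polynomial identity over the integers, gives
\[
 0\neq\Pf(HJH^{\mathsf T})=\sum_{|I|=2\ell}\Pf(J_{II})\det H_I .
\]
Here $H_I$ consists of the columns indexed by $I$. The Pfaffian
$\Pf(J_{II})$ vanishes unless $I$ is the union of the coordinate pairs
of $\ell$ sites. Some such $H_I$ is therefore invertible, so a label in
the subspace is determined by its restriction to $\ell$ fixed sites. A
full-support label is nonzero on each of them, and thus
$n_T\leq(d^2-1)^\ell$. Equation~\eqref{eq:supports} gives
$S_k(U)\leq(d+d^2-1)^k=\sigma^k$.

\section{The controlled partial-swap circuit}
\label{sec:construction}

\subsection{From pairs to a single middle unitary}

The pair score is multiplicative under tensor products, and taking
adjoints in Eq.~\eqref{eq:score} shows that it is symmetric in $U$ and
$V$. One control site turns pair scores into an ordinary score.

\begin{lemma}[Control site]
\label{lem:control}
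For unitaries $U_0,\ldots,U_{d-1}$ on $k\geq0$ sites, let
$\widetilde U=\sum_a|a\rangle\langle a|\otimes U_a$. Then, with $S_0=1$,
\begin{equation}
 S_{k+1}(\widetilde U)\geq\sum_{a\neq b}S_k(U_a,U_b).
\end{equation}
\end{lemma}

\begin{proof}
The sum over $P$ in Eq.~\eqref{eq:score} is the trace of a nonnegative
quadratic form on the span of the full-support strings. Summing over any
orthonormal family in that span therefore gives a lower bound. Take the
operators $\sqrt d\,|a\rangle\langle b|\otimes P$ with $a\neq b$ and
$P\in\mathcal F_k$. Conjugation by $\widetilde U$ sends them to
$\sqrt d\,|a\rangle\langle b|\otimes U_aPU_b^\dagger$. The first factor
is normalized and traceless, so it contributes a factor of one.
\end{proof}

For $a\neq b$, exactly one nonidentity single-site Pauli $P$ makes
$Z^aPZ^{-b}$ proportional to the identity. Hence
\begin{equation}
 S_1(Z^a,Z^b)=(d+1)+(d^2-2)=\sigma .
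 \label{eq:onesite}
\end{equation}
With $U_a=(Z^a)^{\otimes(k-1)}$, the unitary $\widetilde U$ is a product
of controlled-$Z$ gates and has score at least $d(d-1)\sigma^{k-1}$.
This completes the proof of Theorem~\ref{thm:clifford}. To beat the
Clifford base, it is enough to find a two-site pair with score above
$\sigma^2$.

\subsection{A two-site pair and its exact score}

Let $0\leq c\leq1$ and $s=\sqrt{1-c^2}$. Let $G$ be a $d\times d$
unitary whose diagonal entries all equal $c$. Define two-site unitaries
by
\begin{equation}
\begin{aligned}
 U|aa\rangle&=|aa\rangle,\\
 U|ab\rangle&=c\,|ab\rangle+is\,|ba\rangle&&(a\neq b),\\
 V|aa\rangle&=\textstyle\sum_b\omega^{2b}G_{ba}|bb\rangle,\\
 V|ab\rangle&=\omega^{a+b}|ab\rangle&&(a\neq b).
\end{aligned}
\label{eq:pair}
\end{equation}
Thus $U$ partially swaps unequal levels, while $V$ mixes equal levels
and then applies $Z\otimes Z$. At $c=1$ this is the Clifford pair
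$(I,Z\otimes Z)$.

\begin{proposition}[Pair score]
\label{prop:pair}
For every prime $d$, the pair \eqref{eq:pair} satisfies
\begin{equation}
 S_2(U,V)=\sigma^2+4(d-2)\,c\,(1-c)^2 .
 \label{eq:pairscore}
\end{equation}
\end{proposition}

\begin{proof}
For $A,B\subseteq\{1,2\}$, let $N_{A,B}$ be the sum of
$|\tau(Q^\dagger UPV^\dagger)|^2$ over strings $P$ trivial on $A$ and
$Q$ trivial on $B$. Inclusion--exclusion for $P$ and the binomial
expansion for $Q$ give
\begin{equation}
 S_2(U,V)=\sum_{A,B}(-1)^{|A|}d^{|B|}N_{A,B}.
\end{equation}
The map $P\mapsto UPV^\dagger$ is unitary, so
$N_{A,\varnothing}=d^{4-2|A|}$ and $N_{\varnothing,B}=d^{4-2|B|}$. The
terms with an empty set therefore sum to
$(d^2+d)^2-2d^2+1=\sigma^2+2d$.

If both sets are nonempty and one is $\{1,2\}$, then $N_{A,B}$ is
proportional to the squared norm of a partial or full trace of
$UV^\dagger$ or $V^\dagger U$. Both products have diagonal entries
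$c\,\bar\omega^{a+b}$, and their nonzero off-diagonal entries change
both sites. All these traces vanish. Since $U$ and $V$ commute with the
exchange of the two sites, we obtain
\begin{equation}
 S_2(U,V)=\sigma^2+2d\,(1-N_1-N_2),
 \label{eq:reduced}
\end{equation}
where $N_j=N_{\{1\},\{j\}}$.

We evaluate $N_j$ in the orthonormal basis
$\sqrt d\,I\otimes|m\rangle\langle n|$. With
$Y_{mn}=\sum_aU|am\rangle\langle an|V^\dagger$ and the Frobenius norm
$\|\cdot\|$,
\begin{equation}
 N_j=d^{-2}\sum_{m,n}\|\Tr_jY_{mn}\|^2 .
\end{equation}
For $m=n$, the diagonal part of $Y_{mm}$ is
$c\sum_a\bar\omega^{a+m}|am\rangle\langle am|$, and every other term
changes both sites. Thus
\begin{equation}
 \Tr_1Y_{mm}=0,\qquad\|\Tr_2Y_{mm}\|^2=dc^2 .
\end{equation}
For $m\neq n$,
\begin{align*}
 Y_{mn}={}&\sum_{a\neq m,n}\bar\omega^{a+n}
   \bigl(c|am\rangle+is|ma\rangle\bigr)\langle an|\\
 &+\bar\omega^{m+n}|mm\rangle\langle mn|\\
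 &+\bigl(c|nm\rangle+is|mn\rangle\bigr)
   \sum_b\bar\omega^{2b}\bar G_{bn}\langle bb| .
\end{align*}
Using $\sum_a\bar\omega^a=0$ and $G_{nn}=c$, its partial traces are
\begin{align*}
 \Tr_1Y_{mn}={}&(1-c)\,\bar\omega^n(\bar\omega^m-c\,\bar\omega^n)
                 |m\rangle\langle n|\\
              &+is\,\bar\omega^{2m}\bar G_{mn}|n\rangle\langle m|,\\
 \Tr_2Y_{mn}={}&isc\,\bar\omega^{2n}|m\rangle\langle n|
              +c\,\bar\omega^{2m}\bar G_{mn}|n\rangle\langle m| .
\end{align*}
Unitarity of $G$ gives $\sum_{m\neq n}|G_{mn}|^2=ds^2$. Also
\[
 \sum_{m\neq n}|\omega^m-c\,\omega^n|^2=d\,[(d-1)(1+c^2)+2c].
\]
It follows that
\begin{align}
 dN_1&=(1-c)^2[(d-1)(1+c^2)+2c]+s^4,\\
 N_2&=c^2+c^2s^2=1-s^4 .
\end{align}
Since $s^4=(1-c)^2(1+c)^2$, we find
$d(1-N_1-N_2)=2(d-2)\,c\,(1-c)^2$. Equation~\eqref{eq:reduced} now gives
the claim.
\end{proof}

\subsection{Comparison with Clifford circuits}

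Let $d$ be odd and take $c=1/3$, which maximizes
Eq.~\eqref{eq:pairscore}. For $G$, take a circulant unitary with one
eigenvalue $1$ and $(d-1)/2$ pairs of eigenvalues $e^{\pm i\varphi}$,
where $\cos\varphi=(d/3-1)/(d-1)$. Its diagonal entries equal the mean
eigenvalue, which is $1/3$. Then $S_2(U,V)=\sigma^2(1+\delta)$.

Write $k-1=2n+e$ with $e\in\{0,1\}$, and set
\begin{multline}
 U_{\rm ps}=|0\rangle\langle0|\otimes U^{\otimes n}\otimes I^{\otimes e}\\
 +\bigl(I-|0\rangle\langle0|\bigr)\otimes V^{\otimes n}\otimes Z^{\otimes e}.
\end{multline}
This is a product of $n+e$ controlled gates and uses no ancillas. In
Lemma~\ref{lem:control}, keep the $2(d-1)$ terms in which exactly one of
$a,b$ is zero. By multiplicativity and Eq.~\eqref{eq:onesite}, each
equals $\sigma^{k-1}(1+\delta)^n$. This proves
Eq.~\eqref{eq:advantage}, and comparison with
Theorem~\ref{thm:clifford} proves Theorem~\ref{thm:advantage}.

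For Corollary~\ref{cor:base}, let $\mu_k$ be the largest pair score on
$k$ sites. It is supermultiplicative and at most $[(d+1)(d^2-1)]^k$, so
$\mu_k^{1/k}$ converges to $\sup_m\mu_m^{1/m}$ by Fekete's lemma.
Lemma~\ref{lem:control} gives $2\mu_{k-1}\leq\max_US_k(U)\leq\mu_k$.
Hence the limit exists, and
\begin{equation}
 b_d=\frac{(d+1)(d^2-1)}{\sup_m\mu_m^{1/m}} .
 \label{eq:limit}
\end{equation}
The stated bounds follow from
Theorems~\ref{thm:main}, \ref{thm:clifford}, and~\ref{thm:advantage}.

For qutrits, the base falls from $32/11=2.909\ldots$ to less than
$2.902$. The gain per site is small, and our bounds separate the two
costs only for blocks of several hundred qutrits. It is nevertheless of
the same order in $d$ as the whole Clifford gain $1/\sigma$ over the
base $d$ of global random Clifford measurements. The ratio of the two
gains tends to $8/27$ as $d$ grows.

\section{Discussion}
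\label{sec:discussion}

For qubits, no middle unitary can lower the base of the contractive
unitary by more than $0.1$. The gap between the two-sided architecture
and GHZ-basis measurements is therefore exponential, even with adaptive
middle unitaries and arbitrary post-processing.

We have not closed the interval $1.7<b_2\leq1.8$. By
Eq.~\eqref{eq:limit}, $b_2=9/5$ holds exactly when $S_m(U,V)\leq5^m$ for
all pairs of unitaries on every number $m$ of qubits. A single violating
pair, with any margin, would refute the conjecture of
Ref.~\cite{Nie2026} for all large $k$.

Proposition~\ref{prop:pair} shows that qubits are a borderline case. The
excess score is proportional to $d-2$, so on qubits a continuous family
of non-Clifford pairs attains the value $5^2$ exactly. Any proof of the
conjecture must use a property special to $d=2$. The two-copy
transform \eqref{eq:macwilliams}, which exchanges the roles of $x$ and
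$y$, uses such a property. Finding $b_d$ for odd primes is also open.

\appendix

\section{Estimator identities and the number of shots}
\label{app:estimator}

Right multiplication of $W$ by a Pauli string preserves the ensemble and
changes $WOW^\dagger$ only by a phase. The measurement channel is
therefore Pauli diagonal with eigenvalue $w_k$, which makes $o$
unbiased. The same symmetry replaces $\rho$ by $I/d^k$ in
$\E_\rho|o|^2$, giving $1/w_k$.

In Eq.~\eqref{eq:weight}, $d^{-k}$ times the sum over $\mathbf z$ is the
total squared coefficient of the diagonal strings in $WOW^\dagger$. The
first layer makes $O$ uniform over the $(d^2-1)^k$ strings of
$\mathcal F_k$. The second layer makes a string $Q$ diagonal with
probability $(d+1)^{-|Q|}$. This gives Eq.~\eqref{eq:norm}.

To prove Corollary~\ref{cor:shots}, compare $\rho_0=I/2^k$ with
$\rho_1=(I+2\varepsilon O)/2^k$. Condition on the earlier records and on
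the current middle unitary. The local layers are then uniform under both
states. The $\chi^2$ divergence of the new record under $\rho_1$ from
that under $\rho_0$ is
\[
 \E_W\sum_{\mathbf z}2^{-k}
 \bigl(2\varepsilon\langle\mathbf z|WOW^\dagger|\mathbf z\rangle\bigr)^2
 =4\varepsilon^2w_k<4\varepsilon^2\,1.7^{-k}.
\]
Relative entropy is at most the $\chi^2$ divergence. By the chain rule,
the full transcripts have relative entropy at most
$4L\varepsilon^2\,1.7^{-k}$. A successful estimator distinguishes the
two states, so the transcripts have total variation distance at least
$1/3$. Pinsker's inequality then requires relative entropy at least
$2/9$, which proves the corollary.

\section{Proof of the cubic majorant}
\label{app:cubic}

Put $m=1+r^2+2t$ and $n=\sqrt{1+4r^2+4t}$, so that
$h=\ln(3+n)-\frac12\ln m$ and $n^2>2m$. Using $dn/dt=2/n$,
\begin{align*}
 h'&=\frac2{n(3+n)}-\frac1m,\\
 h''&=\frac2{m^2}-\frac{4(3+2n)}{n^3(3+n)^2}
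      \geq\frac2{m^2}-\frac8{n^4}>0,\\
 h'''&=\frac{8(27+27n+8n^2)}{n^5(3+n)^3}-\frac8{m^3}
      \leq\frac{64}{n^6}-\frac8{m^3}<0 .
\end{align*}
Thus $h'$ is increasing and concave on $[0,\infty)$, and so is
\[
 q(t)=\frac{h(t)-h(0)}t=\int_0^1h'(\lambda t)\,d\lambda .
\]
An increasing concave function of a concave function is concave, so
$z\mapsto q(\sqrt z)$ is concave. It lies below its tangent
$\alpha+\beta z$ at $z=t_*^2$. Setting $z=t^2$ and multiplying by $t$
proves Lemma~\ref{lem:cubic}.

\end{document}
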